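\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{\textbf{On the packing for $t$-tuples:\\ an exponential correction to Johnson's bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integers $n>k>t$, let $D(n,k,t)$ be the largest number of $k$-subsets of an $n$-set no two of which share $t$ points. For all fixed $k$ and $t$, we show that $D(n,k,t)$ has a second-order term on every residue class in which the divisibility conditions for a Steiner system fail. For large $k$, we determine this term in most cases where one of the first two conditions fails. In general, we bound it from both sides by exponential functions. In particular, if $k$ and $n$ are large and only the last condition fails, then the largest gap between $D(n,k,t)$ and Johnson's bound is $2^{\Theta(t)}$. The resulting improvement of Johnson's bound does not require $n$ or $k$ to be large.

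\medskip\noindent{\footnotesize\textbf{Key words:} Packing, Johnson bound, Constant-weight code, Hypergraph decomposition.\\
\textbf{Subject classification:} 05B40, 05C70, 94B65.}
\end{abstract}

\section{Introduction}

Let $n>k>t\ge2$. A $t$-$(n,k,1)$ \emph{packing} is a family of $k$-subsets (\emph{blocks}) of an $n$-set that covers no $t$-subset twice. The uncovered $t$-sets form its \emph{leave}. The \emph{packing number} $D(n,k,t)$ is the largest possible number of blocks. Equivalently, it is the largest size of a binary code of length $n$, constant weight $k$ and distance $2(k-t+1)$. Put
\[
\lambda_i=\binom{n-i}{t-i}\Big/\binom{k-i}{t-i}\qquad(0\le i\le t).
\]
Then $D(n,k,t)\le\lambda_0$, and R\"odl \cite{Ro} proved the conjecture of Erd\H{o}s and Hanani \cite{EH} that the ratio tends to $1$. By Keevash's theorem \cite{Ke}, equality holds for large $n$ exactly when all the $\lambda_i$ are integers.

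For the remaining $n$, the standard estimate is Johnson's bound \cite{Jo},
\[
D(n,k,t)\le J(n,k,t)=\left\lfloor\frac nk\left\lfloor\frac{n-1}{k-1}\cdots\left\lfloor\frac{n-t+1}{k-t+1}\right\rfloor\cdots\right\rfloor\right\rfloor .
\]
Say that $n$ has \emph{type} $(j,\rho)$ if $\lambda_{j+1},\dots,\lambda_t$ are integers and $\lambda_j$ has fractional part $\rho\neq0$. The type is periodic in $n$. For $n$ of this type,
\begin{equation}\label{eq:J}
J(n,k,t)=\frac{\binom nt}{\binom kt}-\rho\,\frac{\binom nj}{\binom kj}-O(n^{j-1}).
\end{equation}
We ask how close the second term of \eqref{eq:J} is to the truth.

For $t=2$ and large $n$, the packing number is $J$ or $J-1$; see Caro and Yuster \cite{CY}, and also \cite{CCLW}. The case $(k,t)=(4,3)$ was completed by Bao and Ji \cite{BJ}. The work closest to ours is that of Javadi, Poorhadi and Fallah \cite{JPF}, who studied $t=3$ for all $k$. When $j=1$, they showed that $\rho$ should be replaced by $1+\rho$ in most cases, though not in all. When $j=0$, they proved $3\le J-D\le O(k)$. They left open the dependence on $k$ and the case of larger $t$. For general $t$, Glock, K\"uhn, Lo and Osthus \cite{GKLO} found packings whose leaves have $O(n^{t-1})$ edges.

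Our main result covers every strength and every type. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{thm}\label{thm:main}
Let $k>t\ge2$, let $(j,\rho)$ be a type that occurs, and put $s=t-j$. There is a constant $\theta=\theta(k,t,j,\rho)$ such that
\[
D(n,k,t)\le\frac{\binom nt}{\binom kt}-\theta\,\frac{\binom nj}{\binom kj}
\]
for every $n$ of this type, and the two sides differ by $o(n^j)$ as $n\to\infty$. Moreover, the following hold.
\begin{itemize}
\item[\rm(i)] If $s=1$, then $\theta=\rho$.
\item[\rm(ii)] If $s=2$, $\rho\ge\varepsilon>0$ and $k\ge k_0(t,\varepsilon)$, then $\theta=1+\rho$.
\item[\rm(iii)] If $s\ge2$, then
\begin{equation}\label{eq:low}
\theta\ge\|\rho\|^{1/2}\,(4/3)^{(s-1)/2}.
\end{equation}
If also $k\ge k_0(t)$, then
\begin{equation}\label{eq:up}
\theta\le\min\{t\,20^t,\ 9^{s^2}\}.
\end{equation}
\end{itemize}
In {\rm(i)} and {\rm(ii)}, the error $o(n^j)$ can be replaced by $O(n^{j-1})$.
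\end{thm}

Only finitely many types occur for $k<k_0(t)$, so $\theta$ is always bounded in terms of $t$ alone. On the other hand, the small corrections known for $t\le3$ are the start of an exponential growth.

\begin{cor}\label{cor:gap}
Let $t\geq2$, let $k$ be sufficiently large in terms of $t$, and consider those $n$ for which $\lambda_0$ is the only non-integer among the $\lambda_i$. Every sufficiently large such $n$ satisfies
\[
J(n,k,t)-D(n,k,t)\le t\,20^t,
\]
and infinitely many of them satisfy
\[
J(n,k,t)-D(n,k,t)\ge\tfrac13(4/3)^{t/2}-1 .
\]
\end{cor}

Following the strategy of \cite{CY,JPF}, we first use a decomposition theorem to reduce the problem to one about leaves. To prove \eqref{eq:low}, we view the normalized degrees of a leave as a linear functional on polynomials, and we evaluate it at a random polynomial with integer coefficients. To prove \eqref{eq:up}, we build fractional leaves whose normalized degrees are nearly correct modulo $1$, and then round them.

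Section~\ref{sec:pre} contains the tools and the reduction. Parts (i) and (ii) are proved in Section~\ref{sec:top}, and part (iii) and Corollary~\ref{cor:gap} in Section~\ref{sec:deep}. Section~\ref{sec:end} describes what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Weights and Decompositions}

An \emph{$l$-vector} on a set $V$ is an integer-valued function on $\binom Vl$. We identify $l$-graphs, and single $l$-sets, with their indicator vectors. We write $S+x$ for $S\cup\{x\}$ when $x\notin S$. For an $l$-vector $f$, let $d_f(S)=\sum_{T\supseteq S}f(T)$. Let $\partial f$ be the restriction of $d_f$ to $(l-1)$-sets, and put $\Delta(f)=\max\partial|f|$.

The \emph{weight} of a set $S$ with $|S|\le t$ in a $t$-vector $f$ is
\[
w_f(S)=d_f(S)\Big/\binom{k-|S|}{t-|S|}.
\]
We use the same notation for real-valued $f$. Double counting gives
\begin{equation}\label{eq:rec}
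\sum_{x\notin S}w_f(S+x)=(k-|S|)\,w_f(S)\qquad(|S|<t).
\end{equation}
A $t$-vector is \emph{divisible} if all its weights are integers, and $f\equiv f'$ means that $f-f'$ is divisible. In the leave of a packing, the weight of $S$ is $\lambda_{|S|}$ minus the number of blocks containing $S$. Since $\binom{k-j}{a}\lambda_j=\binom{n-j}{a}\lambda_{j+a}$, every type that occurs satisfies
\begin{equation}\label{eq:rho}
\binom{k-j}{a}\rho\in\Z\qquad(1\le a\le s).
\end{equation}
Put $M=(t!)^2$. Note that
\begin{equation}\label{eq:M}
\text{if $M$ divides $v-j+1$, then $t!$ divides $\textstyle\binom{v-i}{j-i}$ for all $0\le i<j$.}
\end{equation}

\begin{thm}[\cite{Ke,GKLO}]\label{thm:K}
{\rm(a)} For $k>t\ge2$ there is $c>0$ such that, for large $n$, every divisible $t$-graph on $n$ vertices in which all $(t-1)$-sets have degree at least $(1-c)n$ decomposes into copies of $K_k^{(t)}$.

{\rm(b)} Fix integers $q>l\ge1$ and $\mu\ge0$. If $v$ is large and $q!$ divides $v-l+1$, then there is a $q$-graph on $v$ vertices in which every $l$-set has degree $\mu$.
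\end{thm}

Call an $(l-1)$-vector $e$ \emph{admissible} if $l-|S|$ divides $d_e(S)$ whenever $|S|<l$.

\begin{thm}[\cite{GJ,Wi}]\label{thm:W}
On a set of at least $2l-1$ vertices, an $(l-1)$-vector equals $\partial z$ for some $l$-vector $z$ if and only if it is admissible.
\end{thm}

The \emph{octahedron} on disjoint pairs $\{x_1,x_1'\},\dots,\{x_l,x_l'\}$ is the $l$-vector that takes the value $(-1)^b$ on each transversal with $b$ primed vertices, and is zero elsewhere. In an octahedron, every set of fewer than $l$ vertices has degree zero.

\subsection{Sparse Corrections}

In this subsection $l$ is fixed and $v=|V|\to\infty$. Throughout the paper, error terms are uniform over the sets concerned, and an appeal to Chernoff's bound includes a union bound over polynomially many events.

Let $Z$ be an $(l-1)$-graph on $V$ that is empty or has $\Delta(Z)=O(1)$. It is empty in all applications except Theorem~\ref{thm:two}. A set is \emph{clean} if it contains no edge of $Z$. A pair $(P_+,P_-)$ of disjoint $l$-graphs is \emph{rich} if the following holds for every fixed $m$. For each clean $U$ with $|U|\le m$ and each $\sigma:\binom U{l-1}\to\{+,-\}$, there are $\Omega(v)$ vertices $x$ such that $U+x$ is clean and $S+x\in P_{\sigma(S)}$ for all $S\in\binom U{l-1}$. A vector \emph{respects} the pair if it is a subgraph of $P_+$ minus a subgraph of $P_-$.

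\begin{lem}\label{lem:spread}
Let $(P_+,P_-)$ be rich and let $m$ be fixed. Let $T_1,\dots,T_N$ be clean $l$-sets, possibly repeated, such that every $(l-1)$-set lies in $o(v)$ of them. Let $\omega_i$ be a $\{0,\pm1\}$-valued $l$-vector on $T_i$ together with $m$ new vertices, with $\omega_i(T_i)=0$. Then the new vertices can be placed in $V$ so that $z=\sum\omega_i$ respects $(P_+,P_-)$ and $\Delta(z)=o(v)$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and \emph{thin} the pair by keeping each edge independently with probability $\delta$. By Chernoff's bound, we may assume that the thinned pair is rich and that its union has $\Delta\le2\delta v$. Placing vertices one at a time, we find for each $i$ at least $\Omega(v^m)$ placements of $\omega_i$ that respect the thinned pair.

Consider a fixed $l$-set $T$. If a placement of $\omega_i$ uses $T$, then $a=|T\cap T_i|\le l-1$. For each $a$ there are $o(v^{l-a})$ such indices $i$, each with $O(v^{m-l+a})$ placements that use $T$. Hence each placement shares an $l$-set with $o(v^m)$ other placements.

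Haxell \cite{Ha} proved that a graph of maximum degree $d$ whose vertices are partitioned into classes of size at least $2d$ has an independent transversal. So we can choose placements with pairwise disjoint supports. Finally, let $\delta$ tend to zero slowly.
\end{proof}

The next proof uses octahedra, reduction modulo a fixed integer and local solutions, in the manner of Keevash's treatment of integral designs \cite{Ke,Ke2}.

\begin{lem}\label{lem:corr}
Let $(P_+,P_-)$ be rich. Let $e$ be an admissible $(l-1)$-vector that vanishes on $Z$ and has $\max|e|=o(v)$. Then $e=\partial z$ for some $z$ that respects $(P_+,P_-)$ and has $\Delta(z)=o(v)$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:W} gives $z_0$ with $\partial z_0=e$, and adding octahedra preserves this equation. We first make the support of $z_0$ clean. Since $\Delta(Z)=O(1)$, the new vertices of each octahedron below can be chosen to lie in no edge of $Z$ spanned by that octahedron.

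Cancel each set in the support by a multiple of an octahedron through it. Each set in the new support contains at most one edge of $Z$. For $S\in Z$, the values $z_0(S+x)$ sum to $e(S)=0$. Pair each positive unit $S+x$ with a negative unit $S+x'$, and cancel both by an octahedron in which $x$ is opposite to $x'$. The other sets of this octahedron are clean. Thus we may assume that $z_0$ has clean support.

Thin the pair as in the previous proof. By richness, each clean $l$-set lies in an octahedron whose other sets are clean and belong to the thinned $P_+$. So we may move $z_0$ onto such sets. Let $z_1$ be the result, with its values reduced modulo $l!$ to the interval $[0,l!)$. If $\delta\to0$ slowly, then $\Delta(z_1)=o(v)$ and
\[
e-\partial z_1=l!\,e',
\]
where $e'$ is an integer vector that vanishes on $Z$ and has $\max|e'|=o(v)$.

For an $(l-1)$-set $S$, the vector $l!\,S$ is admissible. By Theorem~\ref{thm:W}, it is the image under $\partial$ of a fixed vector on $2l-1$ vertices. For each unit $\pm S$ of $e'$, place this vector, with the same sign, on an independent random clean superset of $S$. The expected number of these supersets containing a given $(l-1)$-set is at most
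\[
\sum_{a=0}^{l-1}O(v^{l-1-a})\cdot o(v)\cdot O(v^{-(l-1-a)})=o(v).
\]
Adding $z_1$ and applying Chernoff's bound, we obtain $z_2$ with clean support, $\partial z_2=e$ and $\Delta(z_2)=o(v)$.

Finally, replace each unit $\pm T$ of $z_2$ by $\pm(T-O)$, where $O$ is an octahedron with $O(T)=1$, and apply Lemma~\ref{lem:spread}.
\end{proof}

\subsection{From Patches to Packings}

Fix $k$, $t$ and a type $(j,\rho)$. A \emph{patch} is a $t$-graph $H$ on a disjoint union $X\cup Y$, with $|Y|\ge t$, such that
\begin{itemize}
\item every edge has at most one vertex in $X$, and $X=\emptyset$ if $s=1$;
\item $w_H(S)\in\rho+\Z$ for $S\in\binom Yj$, and $w_H(S)\in\Z$ for all other $S$ with $|S|\ge j$.
\end{itemize}
Its \emph{cost} is
\[
\cost(H)=\binom{|Y|}{j}^{-1}\sum_{|S|=j}w_H(S)=\frac{\binom tj|H|}{\binom{|Y|}j\binom{k-j}{s}} .
\]
We define $\theta$ to be the infimum of the costs of all patches. The next lemma will remove the failures of divisibility that patches do not deal with.

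\begin{lem}\label{lem:clean}
Fix $k,t,m$ and $0\le h<t$. Let $f$ be a $t$-vector on $[n]$ in which every set of non-integral weight has at most $h$ elements greater than $m$. Then, for large $n$, we have $f\equiv f'$ for some $f'$ with $\sum|f'|=O(n^h)$ and $\Delta(f')=O(\log n)$.
\end{lem}

\begin{proof}
Call a set \emph{bad} if its weight is not an integer. Go through the $h$-subsets $S$ of $\{m+2h+1,\dots,n\}$ in order of decreasing sum. At each step we subtract a vector $f_S$, after which no bad set contains $S$ or an earlier set, and the hypothesis of the lemma still holds.

At the step for $S$, all bad supersets of $S$ have the form $S\cup R$ with $R\subseteq[m]$. There are boundedly many possibilities for the function $R\mapsto w_f(S\cup R)\bmod1$. For each possibility that can arise, for any $n$ and $f$, fix once and for all a $(t-h)$-vector $\tau$ that produces it as the link of $S$, with no other bad supersets of $S$. Thus $\tau$ is bounded, and it lives on $[m]$ and boundedly many \emph{extra} vertices. By adding octahedra, we may assume that every set in its support contains an extra vertex.

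Choose distinct vertices $x'\notin S$, one for each $x\in S$, with $x-2h\le x'<x$. Let $O$ be the octahedron on the pairs $\{x,x'\}$. Place the extra vertices of $\tau$ at random outside $[m]$ and these pairs. Put $f_S(S^*\cup R)=O(S^*)\tau(R)$ for the transversals $S^*$.

In $f_S$, a set containing no transversal has weight zero. The weight of $S^*\cup R$ is $O(S^*)$ times that of $S\cup R$. So subtracting $f_S$ removes all bad supersets of $S$. Any new bad set has the form $S^*\cup R$, where $R\subseteq[m]$ and $S^*$ has a smaller sum than $S$. This is what we required.

The weights modulo $1$ do not depend on the placements, so the placements can be made independently. Suppose that a $(t-1)$-set $Q$ lies in a set in the support of $f_S$. One possibility is that $Q$ contains a transversal $S^*$, which happens for $O(1)$ sets $S$. Otherwise $Q$ contains $h-1$ elements of a transversal and an extra vertex. This is possible for $O(n)$ sets $S$, each with probability $O(1/n)$. By Chernoff's bound, we can arrange that $\Delta(\sum_Sf_S)=O(\log n)$.

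If $h=0$, no bad set remains. Otherwise every bad set now has at most $h-1$ elements greater than $m+2h$, and we finish by induction on $h$.
\end{proof}

For $n$ of type $(j,\rho)$, define $\theta_n$ by $D(n,k,t)=\lambda_0-\theta_n\binom nj/\binom kj$.

\begin{lem}\label{lem:patch}
We have $\theta_n\ge\theta$ for all such $n$, and $\theta_n\le\cost(H)+O(1/n)$ for every fixed patch $H$. In particular, $\theta_n\to\theta$.
\end{lem}

\begin{proof}
The leave of an optimal packing is a patch with $X=\emptyset$ and cost $\theta_n$. This proves the first claim.

Now fix $H$ and put $v=|Y|$. If $j=0$, then $K_n^{(t)}-H$ is divisible, and Theorem~\ref{thm:K}(a) gives the second claim.

Suppose that $j\ge1$. By Theorem~\ref{thm:K}(b), for some $m<v!$ there is a Steiner system of strength $j$ and block size $v$ on $[n]\setminus[m]$. Put a copy of $H$ on each of its blocks, mapping $Y$ to the block and $X$ to arbitrary distinct vertices outside it. Two blocks share fewer than $j$ points, so these copies are edge-disjoint. Every $(t-1)$-subset of an edge has at least $j$ points in the corresponding block. Hence the union $L_1$ of the copies has $\Delta(L_1)=O(1)$.

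In $f=K_n^{(t)}-L_1$, a set of non-integral weight either has fewer than $j$ elements or is a $j$-set meeting $[m]$. Take $f'\equiv f$ from Lemma~\ref{lem:clean}, with $h=j-1$.

Each unit $\pm T$ of $f'$ is congruent to a bounded $t$-graph not containing $T$. Indeed, $-T\equiv K_k^{(t)}-T$ for a clique through $T$. Since $k!\,T\equiv0$, the unit $T$ is congruent to the union of $k!-1$ such graphs with disjoint sets of new vertices. Split the complement of $L_1$ at random into a rich pair and apply Lemma~\ref{lem:spread}. This gives a $t$-graph $L_2\equiv f$, disjoint from $L_1$, with $O(n^{j-1})$ edges and $\Delta(L_2)=o(n)$.

By Theorem~\ref{thm:K}(a), $L_1\cup L_2$ is the leave of a packing. Its cost is at most $\cost(H)+O(1/n)$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main}. The next lemma is the only place where our lower bounds on $\theta$ use the fact that a leave has no repeated edges.

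\begin{lem}\label{lem:mono}
Let $H$ be a $t$-graph in which all $(t-1)$-sets have integral weight. Then $w_H(S+x)\le w_H(S)$ whenever $|S|<t$.
\end{lem}

\begin{proof}
Let $i=|S|$. For each edge $T\supseteq S+x$, the degree of $T\setminus\{x\}$ is a positive multiple of $k-t+1$. So this set lies in at least $k-t$ edges that avoid $x$. Each edge that contains $S$ and avoids $x$ arises in this way at most $t-i$ times. Therefore
\[
(k-t)\,d_H(S+x)\le(t-i)\bigl(d_H(S)-d_H(S+x)\bigr).
\]
This says that $(k-i)d_H(S+x)\le(t-i)d_H(S)$, which is the claim.
\end{proof}

\section{The case $j\ge t-2$}\label{sec:top}

Here we find patches of minimum cost. By Lemma~\ref{lem:patch}, they also give the error term $O(n^{j-1})$ in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:two}
If $s=1$, then some patch has cost $\rho$, and $\theta=\rho$. If $s=2$, $\rho\ge\varepsilon$ and $k\ge k_0(t,\varepsilon)$, then some patch has cost $1+\rho$, and $\theta=1+\rho$.
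\end{thm}

\begin{proof}
Weights are nonnegative, so $\theta\ge\rho$. If $s=1$, Theorem~\ref{thm:K}(b) gives a $t$-graph in which every $(t-1)$-set has degree $(k-t+1)\rho$. This is a patch of cost $\rho$.

Let $s=2$. In a patch, every $j$-subset of $Y$ lies in an edge, and edges have weight $1$. By Lemma~\ref{lem:mono}, the weight of this $j$-set is at least $1$, and so at least $1+\rho$. Hence $\theta\ge1+\rho$.

For the construction, put $k'=k-j$ and $W=k'(1+\rho)$, which is an integer by \eqref{eq:rho}. If $j=0$, let $v=W$ and $Z=\emptyset$. Otherwise, let $v\ge W+j$ be least such that $M$ divides $v-j+1$. Theorem~\ref{thm:K}(b) then gives a $(t-1)$-graph $Z$ on $v$ vertices in which every $j$-set has degree $v-j-W<M$. In either case, every $j$-set has degree $W$ in the complement $G$ of $Z$.

The vector $(k'-1)G$ is admissible. Indeed, its degree at a $j$-set is $2\binom{k'}2(1+\rho)$, which is even by \eqref{eq:rho}. At an $i$-set with $i<j$, the degree of $G$ is $W\binom{v-i}{j-i}/(t-1-i)$, which is a multiple of $t-i$ by \eqref{eq:M}.

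Let $H'$ contain each clean $t$-set independently with probability $(k'-1)/v=1/(1+\rho)+o(1)$. This probability is bounded away from $0$ and $1$. By Chernoff's bound, we may assume that the non-edges and the edges of $H'$ form a rich pair $(P_+,P_-)$, and that $e=(k'-1)G-\partial H'$ has entries $o(v)$. Also, $e$ is admissible and vanishes on $Z$.

Lemma~\ref{lem:corr} now gives a $t$-graph $H=H'+z$ with $\partial H=(k'-1)G$. Its weights are $0$ or $1$ on $(t-1)$-sets, and $W/k'=1+\rho$ on $j$-sets.
\end{proof}

\section{The case $j\le t-2$}\label{sec:deep}

We begin with the upper bound on the packing number. The proof shows that certain integers are small on average, in the spirit of P\'olya's theorem on integer-valued entire functions \cite{Po}. The random polynomial is of the kind used by Razborov \cite{Ra}.

\begin{thm}\label{thm:exp}
If $s\ge2$, then $\theta\ge\|\rho\|^{1/2}(4/3)^{(s-1)/2}$.
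\end{thm}

\begin{proof}
Let $H$ be a patch, let $R\in\binom Yj$, and put $C=w_H(R)$ and $k'=k-j$. It suffices to show that $\|\rho\|\le C^2(3/4)^{s-1}$.

Take a variable $\zeta_x$ for each vertex $x\notin R$. Define a linear functional $\Lambda$ on polynomials of degree at most $s$ by sending a monomial whose variables are indexed by the set $S$ to $w_H(R\cup S)$. Then $\Lambda(1)=C\in\rho+\Z$. Every other monomial is sent to an integer, and this integer lies in $[0,C]$ by Lemma~\ref{lem:mono}. By \eqref{eq:rec},
\begin{equation}\label{eq:Lam}
\sum_x\Lambda(\zeta_xP)=k'\Lambda(P)\qquad(\deg P\le s-1).
\end{equation}
Indeed, for a monomial $P$ indexed by $S$, the vertices of $S$ contribute $|S|\Lambda(P)$ and the others contribute $(k'-|S|)\Lambda(P)$.

Let $p=1/(2k')$. For $1\le l\le s-1$ and $x\notin R$, let $\eta_{l,x}$ be independent $\{0,1\}$-valued variables with mean $p$. Put
\[
Q=\prod_{l=1}^{s-1}\Bigl(1-\sum_x\eta_{l,x}\zeta_x\Bigr).
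\]
This polynomial has integer coefficients and constant term $1$. Hence $\Lambda(Q)\in\rho+\Z$, while each $\Lambda(\zeta_xQ)$ is an integer. So, for every outcome,
\begin{equation}\label{eq:int}
\sum_x\Lambda(\zeta_xQ)^2\ge\Bigl|\sum_x\Lambda(\zeta_xQ)\Bigr|=k'|\Lambda(Q)|\ge k'\|\rho\|.
\end{equation}

We now bound the expectation of the left side. Put $\xi_{l,x}=p-\eta_{l,x}$. The $l$th factor of $Q$ equals $(1-p\sum_x\zeta_x)+\sum_x\xi_{l,x}\zeta_x$. By \eqref{eq:Lam}, the first bracket may be replaced inside $\Lambda$ by $1-pk'=1/2$. Therefore
\[
\Lambda(\zeta_xQ)=\sum_{I\subseteq[s-1]}2^{-(s-1-|I|)}\sum_{(x_l)_{l\in I}}\Lambda\Bigl(\zeta_x\prod_{l\in I}\zeta_{x_l}\Bigr)\prod_{l\in I}\xi_{l,x_l}.
\]
The products $\prod_{l\in I}\xi_{l,x_l}$ are pairwise orthogonal and have second moment at most $p^{|I|}$. For fixed $I$, the values of $\Lambda$ that appear lie in $[0,C]$. By \eqref{eq:Lam}, their sum over $x$ and $(x_l)$ is $(k')^{|I|+1}C$. It follows that
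\[
\E\sum_x\Lambda(\zeta_xQ)^2\le\sum_{I\subseteq[s-1]}4^{-(s-1-|I|)}\,p^{|I|}\,(k')^{|I|+1}C^2
=k'C^2\Bigl(\frac14+\frac12\Bigr)^{s-1}.
\]
Comparing this with \eqref{eq:int} completes the proof.
\end{proof}

We turn to constructions. In the next lemma and the two theorems after it, $t$ and $j\le t-2$ are fixed, $k\to\infty$, and $\rho$ may vary with $k$. The lemma shows that approximately correct weights are enough.

\begin{lem}\label{lem:round}
Fix an integer $y\ge4$. Let $|Y|=yk+O(1)$, where $M$ divides $|Y|-j+1$, and let $f:\binom Yt\to[\frac38,\frac58]$. Let $H_1$ be a $t$-graph on $X\cup Y$, where $X$ may be empty, such that
\begin{itemize}
\item every edge has exactly one vertex in $X$;
\item every set meeting $X$ has integral weight;
\item $X$ splits into classes of size $t!$, and vertices in the same class have the same link.
\end{itemize}
Suppose that $w_{H_1+f}(S)=\gamma(S)+o(1)$ for all $S\subseteq Y$ with $j\le|S|<t$, where $\gamma(S)\in\Z$ if $|S|>j$ and $\gamma(S)\in\rho+\Z$ if $|S|=j$. Then $H_0\cup H_1$ is a patch for some $t$-graph $H_0$ on $Y$.
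\end{lem}

\begin{proof}
We choose the intended weights $g_l$ of the $l$-sets for $l=j,\dots,t$ in turn, so that
\begin{equation}\label{eq:tower}
\partial g_l=(k-l+1)\,g_{l-1}\qquad(j<l\le t).
\end{equation}
On sets meeting $X$ we always take $g_l=w_{H_1}$. On subsets of $Y$ we take $g_l=\gamma+\psi$ for $l<t$, where $\psi$ has values in $\{0,\pm1\}$. The vector $g_t$ will be a $t$-graph. By \eqref{eq:rec} and \eqref{eq:tower}, it is then the required patch.

\medskip\noindent\textbf{The form of $\psi$.}
Fix $A\subseteq Y$ with $|A|=k$. At each level $l$ with $\max\{j,1\}\le l<t$ we will choose a $\{0,\pm1\}$-valued $l$-vector $z_l$ on $Y$ with $\Delta(z_l)=o(k)$. Call the sets in its support \emph{marked}. Write $z(S)=z_{|S|}(S)$ if $S$ is marked, and $z(S)=0$ otherwise. Let $\core(S)$ be the union of the marked subsets of $S$, and define
\[
\psi(S)=\begin{cases}z(\core(S))&\text{if }S\setminus\core(S)\subseteq A,\\0&\text{otherwise.}\end{cases}
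\]

Let $\psi^0$ be the function on $l$-sets given by this formula just before $z_l$ is chosen. At that time, for every $(l-1)$-set $S$, all but $o(k)$ vertices $x$ satisfy $\core(S+x)=\core(S)$. For these $x$, the value $\psi^0(S+x)$ is $\psi(S)$ if $x\in A$ and $0$ otherwise. This has two consequences. First,
\begin{equation}\label{eq:psi}
\partial\psi^0=k\psi+o(k).
\end{equation}
Second, a random bipartition of the $l$-sets on which $\psi^0$ vanishes is a rich pair with high probability. We always choose $z_l$ to respect such a pair, so that $\psi=\psi^0+z_l$ on $l$-sets.

\medskip\noindent\textbf{Level $j$.}
If $j=0$, there is nothing to choose. Otherwise, regard $\gamma-\rho$ as an integer $j$-vector on $Y$. Let $e\equiv-\partial(\gamma-\rho)\pmod M$ have entries in $[0,M)$. Then $e$ is admissible, and Lemma~\ref{lem:corr} gives $z_j$ with $\partial z_j=e$.

Let $S\subseteq Y$ with $|S|<j$. The degree of $S$ in $\gamma-\rho+z_j$ is a multiple of $t!$. So is the contribution to $d_{g_j}(S)$ from sets meeting $X$, because of the classes in $X$. Using \eqref{eq:rho} and \eqref{eq:M} for the constant $\rho$, we obtain
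\begin{equation}\label{eq:lowdeg}
\binom{k-j}{a}d_{g_j}(S)\in t!\,\Z\qquad(1\le a\le s).
\end{equation}

\medskip\noindent\textbf{Admissibility at the later levels.}
Let $j<l\le t$, and put $h=(k-l+1)g_{l-1}$. For an $i$-set $S\subseteq Y$ with $i<l$, the earlier instances of \eqref{eq:tower} give
\[
\frac{d_h(S)}{l-i}=\begin{cases}\binom{k-i}{l-i}\,g_i(S)&\text{if }i\ge j,\\[3pt]
\binom{k-j}{l-j}\,d_{g_j}(S)\big/\binom{l-i}{j-i}&\text{if }i<j.\end{cases}
\]
These are integers, by \eqref{eq:rho} and \eqref{eq:lowdeg}. Let $g^0$ be any integer $l$-vector that agrees with $w_{H_1}$ on the sets meeting $X$. Then $h-\partial g^0$ vanishes on the sets meeting $X$, by \eqref{eq:rec}. Hence it is an admissible vector on $Y$.

\medskip\noindent\textbf{Levels $j<l<t$.}
Take $g^0=\gamma+\psi^0$ on $Y$. By \eqref{eq:psi}, and by \eqref{eq:rec} for $H_1+f$, the entries of $h-\partial g^0$ are $o(k)$. Lemma~\ref{lem:corr} gives $z_l$ with $\partial z_l=h-\partial g^0$, and \eqref{eq:tower} holds for $g_l=g^0+z_l$.

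\medskip\noindent\textbf{Level $t$.}
Put $\beta(0)=0$ and $\beta(b)=-(1-y)^{-b}$ for $b\ge1$. Then $|\beta|\le\frac13$, and $\beta(b)+(y-1)\beta(b+1)$ equals $1$ for $b=0$ and $0$ for $b\geq1$. For $T\in\binom Yt$, define
\[
\phi(T)=z(\core(T))\,\beta\bigl(|T\setminus(\core(T)\cup A)|\bigr).
\]
The argument for \eqref{eq:psi} shows that $\partial\phi=k\psi+o(k)$.

Let $H'$ contain each $T\in\binom Yt$ independently with probability $f(T)+\phi(T)\in[\frac1{24},\frac{23}{24}]$, and put $g^0=H_1+H'$. By Chernoff's bound, we may assume that $h-\partial g^0$ has entries $o(k)$, and that the non-edges and the edges of $H'$ form a rich pair on $Y$. Lemma~\ref{lem:corr} turns $H'$ into a $t$-graph $H_0$ with $\partial(H_0+H_1)=h$.
\end{proof}

The edges of $H_0$ contribute at most $y^s+o(1)$ to the cost. Our first construction keeps $y=4$. It produces the fractional part $\rho$ by averaging many divisible links.

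\begin{thm}\label{thm:con1}
If $s\ge2$ and $k\ge k_0(t)$, then $\theta\le t\,20^t$.
\end{thm}

\begin{proof}
Take $Y=\Z_v$, where $v=4k+O(1)$ and $M$ divides $v-j+1$. Put $\alpha=\rho/(s4^{s-1})$. For a nonempty set $R\subseteq Y$, let $u(R)=1$ if the sum of $R$ lies in $\{1,\dots,\lfloor\alpha v\rfloor\}$, and let $u(R)=0$ otherwise. If all but one of the elements of $R$ are fixed, then the average of $u(R)$ is $\alpha+o(1)$. Define the integers
\[
c_d=(-1)^{d-1-j}\binom{d-1}{j},\qquad
\Gamma(S)=\sum_{R\subseteq S,\ |R|>j}c_{|R|}\,u(R).
\]
By binomial inversion, $\sum_m\binom imc_{m+1}=\mathbf 1_{i=j}$. Hence
\begin{equation}\label{eq:avg}
\text{the average of $\Gamma(S+x)$ over $x\in Y\setminus S$ is }\ \Gamma(S)+\alpha\mathbf 1_{|S|=j}+o(1).
\end{equation}

\medskip\noindent\textbf{Construction of the links.}
For $j<d<t$, we define a random $(t-1)$-graph $L_d$ on $Y$. Identify $[k-1]\times\{0,1,*\}$ with a subset of $Y$ by a uniformly random injection. Call the first coordinate of a vertex its \emph{label}, and call the vertex \emph{binary} if its second coordinate is $0$ or $1$.

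For a $d$-set $E$ of labels and $b\in\{0,1\}^E$, let $R_b=\{(i,b_i):i\in E\}$ and $|b|=\sum_ib_i$. Given the injection, choose a random sign $\sigma_E$ with mean
\[
\sgn(c_d)\,2^{-d}\sum_{b\in\{0,1\}^E}(-1)^{|b|}\bigl(u(R_b)-\alpha\bigr)\in[-1,1].
\]
The edges of $L_d$ are the $(t-1)$-sets with distinct labels whose binary vertices form a set $R_b$ with $(-1)^{|b|}=\sigma_E$.

We claim that, for every outcome, the degree of each $i$-set $S$ in $L_d$ is a multiple of $\binom{k-1-i}{t-1-i}$. We may assume that $S$ has distinct labels and $m\le d$ binary vertices, since otherwise its degree is zero. There are $\binom{k-1-i}{t-1-i}$ ways to choose the remaining labels. If $m<d$, each choice gives $\binom{t-1-i}{d-m}2^{d-m-1}$ edges. If $m=d$, either every choice gives one edge or none does. This proves the claim.

Next fix a $(t-1)$-set $S\subseteq Y$ and a $d$-set $R\subseteq S$. With probability $2^d4^{1-t}+o(1)$, the vertices of $S$ have distinct labels and the binary ones form $R$. Condition on the coordinates of the vertices of $S$ in this event, say with $R=R_b$. Every other $R_{b'}$ on the same labels contains a random vertex outside $S$, so $u(R_{b'})-\alpha$ has mean $o(1)$. The conditional probability that $S\in L_d$ is therefore
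$\frac12\bigl(1+\sgn(c_d)2^{-d}(u(R)-\alpha)\bigr)+o(1)$. Summing over $R$ gives
\begin{equation}\label{eq:prob}
\Pr(S\in L_d)=\frac1{2\cdot4^{t-1}}\sum_{R\in\binom Sd}\Bigl(2^d+\sgn(c_d)\bigl(u(R)-\alpha\bigr)\Bigr)+o(1).
\end{equation}

\medskip\noindent\textbf{Construction of $H_1$.}
Put
\[
B_0=\sum_{j<d<t}\binom{t-1}{d}\bigl(2^d|c_d|-\alpha c_d\bigr),\qquad B=\lceil B_0\rceil .
\]
Since $|c_d|\le2^{d-1}$, we have $B\le5^{t-1}$. For each $d$, take $\lfloor2\cdot4^{t-1}|c_d|k/t!\rfloor$ samples of $L_d$. Also take $\lfloor4^{t-1}(B-B_0)k/t!\rfloor$ complete $(t-1)$-graphs on uniformly random $(k-1)$-subsets of $Y$. All these choices are independent. Make each of these graphs the link of $t!$ new vertices. The new vertices form $X$, and the resulting edges form $H_1$. By the claim, every set meeting $X$ has integral weight.

By \eqref{eq:prob} and Chernoff's bound, we may assume that every $(t-1)$-set $S\subseteq Y$ has degree $k(B+\Gamma(S))+o(k)$ in $H_1$. Now let $S\subseteq Y$ have size $t-a$, where $1\le a\le s$. Summing over its $(t-1)$-element supersets in $Y$ and using \eqref{eq:avg}, we get
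\[
d_{H_1}(S)=\frac{(4k)^{a-1}}{(a-1)!}\,k\,\bigl(B+\Gamma(S)+\alpha\mathbf 1_{a=s}+o(1)\bigr).
\]
By the choice of $\alpha$, this gives
\[
w_{H_1}(S)=a4^{a-1}\bigl(B+\Gamma(S)\bigr)+\rho\mathbf 1_{a=s}+o(1).
\]
The constant function $f=\frac12$ has $w_f(S)=4^a/2+o(1)$. So Lemma~\ref{lem:round} applies and gives a patch.

The function $\Gamma$ vanishes on $j$-sets. Of the $j$-subsets of an edge of $H_1$, a proportion $s/t$ lie in $Y$. The cost of the patch is therefore at most
\[
4^s+t\,4^{s-1}(B+1)+o(1)\le t\,20^t. \qedhere
\]
\end{proof}

The second construction gives a bound that depends only on $s$.

\begin{thm}\label{thm:con2}
If $s\ge2$ and $k\ge k_0(t)$, then $\theta\le9^{s^2}$.
\end{thm}

\begin{proof}
Put $q=2^{s+3}$, $y=sq$ and $\alpha=\rho/(q^{s-1}s!)$. Take $X=\emptyset$ and $Y$ as in Lemma~\ref{lem:round}. Split $Y$ into parts $Y_1,\dots,Y_s$ of size $qk+O(1)$, and assign equally spaced values in $\mathbb R/\Z$ to the vertices of each part. For nonempty $I\subseteq[s]$, let $u_I(S)=1$ if the values of the vertices in $S\cap\bigcup_{i\in I}Y_i$ have sum in $[0,\alpha)$, and let $u_I(S)=0$ otherwise. On $t$-sets, define
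\[
f=\frac12+\frac1q\sum_{I\ne\emptyset}(-1)^{|I|+1}u_I .
\]
Its values lie in $[\frac38,\frac58]$.

Let $|S|=t-a$ with $1\le a\le s$, and add $a$ vertices to $S$. If none of them lies in $\bigcup_{i\in I}Y_i$, then $u_I$ is unchanged. Otherwise its average is $\alpha+o(1)$. Therefore
\[
w_f(S)=\frac{y^a}2+q^{a-1}\sum_{I\neq\emptyset}(-1)^{|I|+1}\Bigl((s-|I|)^au_I(S)+\alpha\bigl(s^a-(s-|I|)^a\bigr)\Bigr)+o(1).
\]
The terms without $\alpha$ are integers. The coefficient of $q^{a-1}\alpha$ is $\sum_{I\subseteq[s]}(-1)^{|I|}(s-|I|)^a$, the number of surjections from $[a]$ to $[s]$. This is $0$ for $a<s$ and $s!$ for $a=s$. So Lemma~\ref{lem:round} gives a patch of cost at most $y^s+o(1)$. Since $y\le8^s$, the theorem follows.
\end{proof}

Theorems~\ref{thm:exp}, \ref{thm:con1} and \ref{thm:con2} complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:gap}}]
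For $j=0$ we have $J-D=\theta_n-\rho$. The numbers $\theta_n$ lie in $\rho+\Z$ and converge to $\theta$, so they eventually equal $\theta$. By Theorem~\ref{thm:main}, it remains to show that a type $(0,\rho)$ with $\|\rho\|\ge\frac16$ occurs.

Let $N=(k-1)\cdots(k-t+1)$ and $n=k+Nx$. Then $\lambda_1,\dots,\lambda_t$ are integers. Also $\lambda_0=P(x)/k$, where $P(x)=n(n-1)\cdots(n-t+1)/N$. This is an integer polynomial of degree $t$, and its linear coefficient is congruent to $\pm(t-1)!$ modulo $k$.

Hua's estimate \cite{Hu} implies that $\sum_{x=1}^k\exp(2\pi iP(x)/k)=o(k)$ whenever $P$ has bounded degree and the greatest common divisor of $k$ and the non-constant coefficients of $P$ is bounded. If $\|P(x)/k\|<\frac16$ for all $x$, then the real part of this sum exceeds $k/2$. This is impossible for large $k$.
\end{proof}

\begin{rem}
The exponential gap already occurs for codes of distance $4$. Let $k=p$ be an odd prime, let $t=p-1$, and suppose that the least prime factor of $m=n-t$ is $p$. Then $\lambda_{t-a}=\binom{m+a}{a}/(a+1)$ and $m\lambda_{t-a}=\binom{m+a}{a+1}$. So $\lambda_{t-a}$ is an integer for $a<p-1$. Since $\binom{m+p-1}{p-1}\equiv1\pmod p$, the type of $n$ is $(0,1/p)$. The complete $t$-graph on $2p-1$ vertices is a patch of this type, and hence
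\[
p^{-1/2}(4/3)^{(p-2)/2}\le\theta\le4^p .
\]
Thus $J(n,p,p-1)-D(n,p,p-1)=2^{\Theta(p)}$ for all such $n$ that are sufficiently large in terms of $p$.
\end{rem}

\section{Concluding Remarks}\label{sec:end}

For large $k$, Theorem~\ref{thm:main} shows that $\log\theta$ has order $t$ when $s$ is proportional to $t$ and $\rho$ is bounded away from $0$ and $1$. We have not determined the base of the exponential, and we have not optimized the constants. Two further gaps remain. The lower bound \eqref{eq:low} weakens as $\|\rho\|\to0$, and the upper bound \eqref{eq:up} is more than exponential in $s$ when $t$ is much larger than $s$. The following statement would close both.

\begin{con}
There are absolute constants $C>c>1$ such that $c^{s-2}\le\theta(k,t,j,\rho)\le C^s$ for every type with $s\ge2$, provided that $k$ is sufficiently large in terms of $t$.
\end{con}

Some restriction on $\rho$ is necessary in Theorem~\ref{thm:main}(ii). It is shown in \cite{JPF} that $\theta>1+\rho$ when $t=3$, $j=1$, $k\ge12$ is a multiple of $6$ and $\rho=2/(k-1)$.

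Finally, we have not determined the terms of order below $n^j$, and they can carry further corrections even when $s=1$. For example, let $(k,t)=(5,3)$ and $n\equiv9\pmod{30}$, and put $b=\lfloor(n-2)/3\rfloor$. Then $(n-1)b/4$ is an integer and $n(n-1)b/4\equiv1\pmod5$. In a packing with $J(n,5,3)$ blocks, exactly one point would lie in fewer than $(n-1)b/4$ blocks. Some pair through that point would lie in fewer than $b$ blocks, and the other point of the pair would then be deficient too. So $D(n,5,3)<J(n,5,3)$ for these $n$, and the equality stated in \cite[Theorem 1(i)]{JPF} needs an exception.

\end{document}
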